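\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\pf}{\noindent\textit{Proof}: }
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\parn}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Kac-Luttinger Conjecture\\[1mm]
for the Luttinger-Sy Model}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short, self-contained proof that the condensate of the
perfect Bose gas in the \textit{Luttinger-Sy} model almost surely occupies a
single state. This is the ground state of the largest interval, whose length is
logarithmic in the volume. We bound the number of excited particles in each
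interval by a fixed polynomial in its length, and then apply the law of large
numbers. The same bound yields the space-averaged one-body reduced density
matrix. The formula of Lenoble and Zagrebnov for this matrix needs a correction,
but their conclusions about long-range order and exponential decay remain true.
\end{abstract}

\noindent\textbf{Keywords:} Bose-Einstein condensation, Poisson impurities,
Kac-Luttinger conjecture\\
\textbf{AMS:} 82B10, 82B44, 60G70

\section{Introduction}

\textbf{1.1} Repulsive random impurities make low one-particle energies rare,
and so they favour \textit{Bose-Einstein condensation} (BEC) of the perfect gas
\cite{KL,LPZ}. A finite critical density only gives \textit{generalized} BEC,
which may be spread over many levels \cite{BLP}. Kac and Luttinger \cite{KL}
conjectured that the ground state alone carries the condensate. The simplest
test is the model of Luttinger and Sy \cite{LS}, where impenetrable Poisson
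points cut the line into intervals.

Lenoble and Zagrebnov \cite{LZ} state two main results for this model. The first
is the \textit{Kac-Luttinger conjecture}: with probability one the BEC is of
\textit{type} I and lives in the largest interval, which has logarithmic size.
They estimate the spacing of the two lowest levels and then compare with
nonrandom hierarchical models. The second result, their Theorem 5.1, is a
formula for the space-averaged one-body reduced density matrix, which exhibits
\textit{Off-Diagonal Long-Range Order} (ODLRO).

Kerner, Pechmann and Spitzer \cite{KPS} stressed that a spectral gap controls
each excited level, whereas one must control all of them together. They proved a
general gap criterion and verified it for the Luttinger-Sy model in a fixed box,
with convergence in probability and in the mean. Theirs is the closest work, and
the most direct complete proof that we know. Their criterion was later applied
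to soft obstacles \cite{Pe} and to hard obstacles in higher dimensions \cite{Sz}.

\parn{1.2} Our purpose is to obtain both results from one elementary inequality.
Suppose that the largest length $\ell_*$ exceeds all the others by at least
$\ell_*^{-2}$. A level close to the ground state must belong to an interval of
length at least $\ell_*/2$. Therefore the cost of the small spacing, which is a
power of $\ell_*$, is at most a power of the length of that same interval. It
follows that \textit{every} interval, of length $\ell$ say, contains at most
$C(\ell^2+\ell^5)$ excited particles, with $C$ independent of the volume. This
polynomial is integrable for the exponential law, and the rest is dominated
convergence.

We need no Lifshitz tail estimate, no volume-dependent splitting of the
spectrum, and no previous theorem on generalized BEC or on the chemical
potential. The probabilistic tools are the strong law of large numbers and the
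Borel-Cantelli lemma. We obtain the almost sure statement of \cite{LZ}, together
with the result of \cite{KPS} for this model.

The formula in \cite[Theorem 5.1]{LZ} is not correct as printed, see
Remark \ref{wrong}. We prove the corrected formula and recover the ODLRO and the
exponential decay.

\parn{1.3} Section 2 fixes the model and the thermodynamic limit. Section 3
contains all the probability that we use. The conjecture is proved in Section 4,
and the density matrix is computed in Section 5. In Section 6 we comment on the
mode of convergence and on the origin of the ideas.

\section{The Luttinger-Sy Model}

\textbf{2.1} Let $\xi_1,\xi_2,\ldots$ be independent random variables with
density $\lambda e^{-\lambda x}$, $x>0$, and put $S_n=\xi_1+\dots+\xi_n$. We cut
$\Lambda=[-L/2,L/2]$ into $n$ consecutive intervals $I_j=(x_{j-1},x_j)$ of lengths
\begin{equation}\label{lengths}
\ell_j=\frac{L}{S_n}\,\xi_j\ ,\qquad j=1,\dots,n\ .
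\end{equation}
For fixed $n$ and $L$ the cuts are distributed as $n-1$ independent uniform
points of $\Lambda$, see e.g. \cite{Py}. By a \textit{thermodynamic limit} we
mean any sequence of pairs $(n,L)$, possibly random, such that $L\to\infty$ and
$n/L\to\lambda$. This includes the three usual constructions.
\begin{itemize}
\item[(A)] $L=S_n$. We get the increasing samples of intervals between Poisson
impurities, for which the conjecture is formulated in \cite[Section 6.4]{LZ}.
\item[(B)] $n$ and $L$ are nonrandom. This is the finite model of
\cite[Section 3.1]{LZ}.
\item[(C)] $L$ is nonrandom, and $n-1$ is the number of points in $\Lambda$ of an
independent Poisson process of intensity $\lambda$. Then the cuts have the law of
that process restricted to $\Lambda$, which is the model of \cite{KPS}.
\end{itemize}

\parn{2.2} The one-particle Hamiltonian is the direct sum of the operators
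$-\Delta/2$ on the intervals $I_j$, with Dirichlet boundary conditions. Its
levels are labelled by $(j,s)$, where $s=1,2,\ldots$ The eigenvalues are
$E_s(\ell_j)$ and the eigenfunctions are $\psi_{j,s}$, where
\begin{equation}\label{levels}
E_s(\ell)=\frac{c^2s^2}{\ell^2}\ ,\quad c=\frac{\pi}{\sqrt2}\ ,\qquad
\psi_{j,s}(x)=\mathbb{I}_{I_j}(x)\sqrt{\frac{2}{\ell_j}}\,
\sin\frac{\pi s(x-x_{j-1})}{\ell_j}\ .
\end{equation}
The lengths are almost surely (a.s.) distinct. Let $*$ be the index of the
largest one. The ground state is $(*,1)$, with energy $E_*=c^2/\ell_*^2$. We call
all other levels \textit{excited}, and write $\sum'$ for a sum over them.

\section{Self-averaging and statistics of large intervals}

\begin{lemma}\label{prob}
With probability one the following holds in every thermodynamic limit.

{\rm(a)} The quantity $L^{-1}\sum_j\ell_j^6$ stays bounded, and for every bounded
function $f$ with finitely many discontinuities
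\[
\frac1L\sum_{j=1}^n f(\ell_j)\ \to\
\lambda^2\int_0^\infty d\ell\ e^{-\lambda\ell}f(\ell)\ .
\]

{\rm(b)} $\ell_*/\ln L\to1/\lambda$.

{\rm(c)} For all large $L$,
\begin{equation}\label{gap}
\ell_*-\ell_j\ \ge\ \ell_*^{-2}\qquad\mbox{for every } j\ne *\ .
\end{equation}
\end{lemma}

\pf (a) By the strong law, $S_n/n\to1/\lambda$, the average of
$\xi_1^6,\dots,\xi_n^6$ converges, and the empirical law of $\xi_1,\dots,\xi_n$
converges weakly to the exponential law. It remains to note that the factor
$a:=L/S_n$ in (\ref{lengths}) tends to $1$.

(b) Let $M_n=\max_{j\le n}\xi_j$ and $0<\varepsilon<1$. The probabilities
\[
\mathbb{P}\{\lambda\xi_n>(1+\varepsilon)\ln n\}=n^{-1-\varepsilon}\ ,\qquad
\mathbb{P}\{\lambda M_n\le(1-\varepsilon)\ln n\}\le e^{-n^\varepsilon}
\]
are summable. Hence $M_n/\ln n\to1/\lambda$ a.s., and $\ell_*=aM_n$.

(c) Call a pair $i<k$ \textit{leading} if $\xi_i$ and $\xi_k$ are the two largest
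among $\xi_1,\dots,\xi_k$. Call it \textit{close} if their values $x>y$ lie in
\[
D=\{(x,y):\ 0<y<x\ ,\ \ x-y<2x^{-2}\}\ .
\]
The set $D$ has finite area. Since $\sum_{k\ge2}(k-1)z^{k-2}=(1-z)^{-2}$, the
expected number of close leading pairs is
\[
\sum_{k\ge2}2(k-1)\iint_D dx\,dy\ \lambda^2e^{-\lambda(x+y)}
(1-e^{-\lambda y})^{k-2}
=2\lambda^2\iint_D dx\,dy\ e^{-\lambda(x-y)}<\infty\ .
\]
So a.s. there are only finitely many of them. The two largest among
$\xi_1,\dots,\xi_n$ always form a leading pair, and as $M_n\to\infty$, this pair
is not close for large $n$. Then
$\ell_*-\ell_j\ge2aM_n^{-2}=2a^3\ell_*^{-2}$ for $j\neq *$, and $a\to1$.
\qed

In Sections 4 and 5 we fix a realization with these properties and a
thermodynamic limit. The arguments there are deterministic.

\section{Thermodynamics and Bose-Einstein Condensation}

\textbf{4.1} Fix the inverse temperature $\beta>0$ and the particle density
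$\rho>0$. For $E>0$ put $b(E)=(e^{\beta E}-1)^{-1}$, and let $b(\infty)=0$. Note
that $b(E)\le1/(\beta E)$. The grand-canonical occupation numbers are
\begin{equation}\label{density}
N_{j,s}=b(E_s(\ell_j)-\mu_L)\ ,\qquad \frac1L\sum_{j,s}N_{j,s}=\rho\ ,
\end{equation}
where the second equation determines the chemical potential $\mu_L<E_*$.
For $\mu\in[-\infty,0]$ define
\begin{equation}\label{R}
R(\mu)=\lambda^2\int_0^\infty d\ell\ e^{-\lambda\ell}
\sum_{s\ge1}b(E_s(\ell)-\mu)\ .
\end{equation}
The sum is at most $\sum_s\ell^2/(\beta c^2s^2)=\ell^2/(3\beta)$. Hence $R$ is
continuous, and it increases strictly from $R(-\infty)=0$ to the finite
\textit{critical density} $\rho_c:=R(0)\le2/(3\beta\lambda)$. The substitution
$\ell=cs/\sqrt E$ in the $s$-th term gives the familiar form
\begin{equation}\label{DOS}
R(\mu)=\int_0^\infty dE\ n_\lambda(E)\,b(E-\mu)\ ,\qquad
n_\lambda(E)=\frac{\lambda^2c}{2E^{3/2}}\,\frac{q}{(1-q)^2}\ ,\qquad
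q=e^{-c\lambda/\sqrt E}\ .
\end{equation}
Let $\mu_\rho$ be the root of $R(\mu)=\rho$ if $\rho<\rho_c$, and let
$\mu_\rho=0$ otherwise. Put
\[
\rho_0:=\rho-R(\mu_\rho)=\max\{\rho-\rho_c,0\}\ .
\]

\parn{4.2} The following inequality is the key step.

\begin{lemma}\label{key}
If {\rm(\ref{gap})} holds and $\mu<E_*$, then for every excited level $(j,s)$
\begin{equation}\label{envelope}
b(E_s(\ell_j)-\mu)\ \le\ \frac{2\ell_j^2+8\ell_j^5}{\beta c^2s^2}\ .
\end{equation}
\end{lemma}

\pf Put $\theta=\ell_j/(s\ell_*)<1$. Then $E_*=\theta^2E_s(\ell_j)$, so that
$E_s(\ell_j)-\mu\ge(1-\theta)E_s(\ell_j)$ and
\[
b(E_s(\ell_j)-\mu)\le\frac{\ell_j^2}{\beta c^2s^2}\ \frac1{1-\theta}\ .
\]
If $\theta\le1/2$, the last factor is at most $2$. If $\theta>1/2$, then $s=1$,
$j\ne *$ and $\ell_*<2\ell_j$. By (\ref{gap}) the last factor is then
$\ell_*/(\ell_*-\ell_j)\le\ell_*^3\le8\ell_j^3$.
\qed

\begin{lemma}\label{dom}
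Let $\nu_L<E_*$ tend to $\mu\in[-\infty,0]$, and let $\varphi_1,\varphi_2,\ldots$
be continuous functions on $(0,\infty)$ with $|\varphi_s|\le1$. Then
\begin{equation}\label{limit}
\frac1L\sum\nolimits' b(E_s(\ell_j)-\nu_L)\,\varphi_s(\ell_j)\ \to\
\lambda^2\int_0^\infty d\ell\ e^{-\lambda\ell}
\sum_{s\ge1}b(E_s(\ell)-\mu)\,\varphi_s(\ell)\ .
\end{equation}
\end{lemma}

\pf Fix an integer $K\ge1$. By (\ref{envelope}) and Lemma \ref{prob}(a), the
excited levels with $\ell_j>K$ or $s>K$ contribute at most
\begin{equation}\label{tail}
\frac{C(\beta)}{K}\ \frac1L\sum_j(1+\ell_j^6)=O(1/K)\ ,
\end{equation}
uniformly in large $L$. The levels with $\ell_j\le K$ and $s\le K$ are all
excited once $\ell_*>K$. There are at most $Kn$ of them, and their energies are
at least $c^2/K^2$. Since $b$ is continuous on the compact set
$[c^2/(2K^2),\infty]$, we may replace $\nu_L$ by $\mu$ in these terms with a
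total error $o(1)$. By Lemma \ref{prob}(a) their contribution converges to the
right-hand side of (\ref{limit}) restricted to $\ell\le K$ and $s\le K$. Now let
$K\to\infty$, using $R(\mu)<\infty$.
\qed

\begin{theorem}[Kac-Luttinger conjecture]\label{KLthm}
With probability one, for all $\beta,\rho>0$ and in every thermodynamic limit,
\begin{equation}\label{main}
\mu_L\to\mu_\rho\ ,\qquad \frac{N_{*,1}}{L}\to\rho_0=\max\{\rho-\rho_c,0\}\ ,
\qquad \frac{\ell_*}{\ln L}\to\frac1\lambda\ .
\end{equation}
The excited levels carry no condensate, either individually or together:
\begin{equation}\label{excited}
\sup_{(j,s)\ne(*,1)}N_{j,s}=O\big((\ln L)^5\big)\ ,\qquad
\lim_{\varepsilon\downarrow0}\ \limsup_{L\to\infty}\ \frac1L
\sideset{}{'}\sum_{E_s(\ell_j)\le\varepsilon}N_{j,s}=0\ .
\end{equation}
Thus BEC occurs exactly when $\rho>\rho_c$. It is of type {\rm I}, and the whole
condensate occupies the lowest state of the largest interval.
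\end{theorem}

\pf The last limit in (\ref{main}) is Lemma \ref{prob}(b). It implies
$E_*\to0$, so all limit points of $\mu_L$ lie in $[-\infty,0]$. Take a
subsequence along which $\mu_L\to\mu$. By (\ref{density}) and Lemma \ref{dom}
with $\varphi_s=1$,
\[
0\le N_{*,1}/L\ \to\ \rho-R(\mu)\ .
\]
If $\mu<0$, then $N_{*,1}=b(E_*-\mu_L)$ stays bounded, so $R(\mu)=\rho$. If
$\mu=0$, then $\rho\ge R(0)=\rho_c$. In both cases $\mu=\mu_\rho$, which proves
(\ref{main}).

The first part of (\ref{excited}) follows from (\ref{envelope}) and
$\ell_j\le\ell_*$. The second follows from (\ref{tail}), because
$E_s(\ell_j)\le\varepsilon$ forces $\ell_j\ge c/\sqrt\varepsilon$.
\qed

\begin{remark}\label{inprob}\rm
Convergence in probability to a constant depends only on the laws of the finite
systems. Hence $N_{*,1}/L\to\rho_0$ in probability in (A), (B) and (C), however
the systems of different sizes are coupled. As $0\le N_{*,1}/L\le\rho$, the
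convergence also holds in the $p$-th mean for every finite $p\geq1$. In the same
way the occupation of each excited level, divided by $L$, tends to zero. Case (C)
is the result of \cite{KPS} for this model.
\end{remark}

\section{Off-Diagonal Long-Range Order}

\textbf{5.1} The one-body reduced density matrix and its \textit{space average}
\cite{LPZ,LZ} are
\[
\rho_L(x,y)=\sum_{j,s}N_{j,s}\,\psi_{j,s}(x)\,\psi_{j,s}(y)\ ,\qquad
\tilde\rho_L(x,y)=\frac1L\int_{-L/2}^{L/2}dz\ \rho_L(x+z,y+z)\ .
\]
Write $r=|x-y|$. The overlap of an eigenfunction with its translate by $r$ is
$A_s(\ell_j,r)$, where $A_s(\ell,r)=0$ for $\ell\le r$, and for $\ell>r$
\begin{equation}\label{A}
A_s(\ell,r)=\frac2\ell\int_0^{\ell-r}dz\,
\sin\frac{\pi sz}{\ell}\,\sin\frac{\pi s(z+r)}{\ell}
=\Big(1-\frac r\ell\Big)\cos\frac{\pi sr}{\ell}
+\frac1{\pi s}\sin\frac{\pi sr}{\ell}\ .
\end{equation}
It is continuous in $\ell$, and $|A_s|\le1$ by the Cauchy-Schwarz inequality.

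\begin{theorem}\label{corr}
With probability one, for all $\beta,\rho>0$, all $x,y$, and in every
thermodynamic limit, $\tilde\rho_L(x,y)$ converges to the nonrandom function
\begin{align}
\tilde\rho(r)&=\rho_0+\lambda^2\int_r^\infty d\ell\ e^{-\lambda\ell}
\sum_{s\ge1}b(E_s(\ell)-\mu_\rho)\,A_s(\ell,r)\label{corr1}\\
&=\rho_0+\int_0^\infty dE\ n_\lambda(E)\,b(E-\mu_\rho)\,G(E,r)\ .\label{corr2}
\end{align}
Here, with $q$ as in {\rm(\ref{DOS})}, $t=r\sqrt{2E}/\pi$ and
$m=\lfloor t\rfloor$,
\begin{equation}\label{G}
G(E,r)=q^m\Big\{\big[1-(1-q)(t-m)\big]\cos\pi t+\frac{1-q}{\pi}\sin\pi t\Big\}\ .
\end{equation}
\end{theorem}

\pf At most one interval contributes to $\rho_L(x,y)$, and
$\psi_{j,s}^2\le2/\ell_j$. So (\ref{envelope}) gives
$\sup|\rho_L|\le2\rho L/\ell_*+O((\ln L)^4)=o(L)$. The integrand in
$\tilde\rho_L$ vanishes unless $x+z\in\Lambda$. Extending the integral to
$\mathbb{R}$ therefore adds a set of length at most $|x|$, and
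\[
\tilde\rho_L(x,y)=\frac{N_{*,1}}{L}\,A_1(\ell_*,r)
+\frac1L\sum\nolimits' N_{j,s}\,A_s(\ell_j,r)+o(1)\ .
\]
The first term tends to $\rho_0$ by Theorem \ref{KLthm}, since
$A_1(\ell_*,r)\to1$. Lemma \ref{dom} with $\varphi_s=A_s(\cdot,r)$ gives the limit
of the second. This proves (\ref{corr1}).

Now substitute $\ell=cs/\sqrt E$ in the $s$-th term. Then $e^{-\lambda\ell}=q^s$,
$|d\ell|=cs\,dE/(2E^{3/2})$, and $\ell>r$ becomes $s>t$. Moreover
$sA_s=(s-t)\cos\pi t+\pi^{-1}\sin\pi t$. The geometric sums
\[
\sum_{s>t}q^s=\frac{q^{m+1}}{1-q}\ ,\qquad
\sum_{s>t}(s-t)\,q^s=\frac{q^{m+1}}{(1-q)^2}\,\big[1-(1-q)(t-m)\big]
\]
yield (\ref{corr2}).
\qed

If one fixes $\mu\le0$ instead of $\rho$, the ground state holds
$O((\ln L)^2)$ particles. The same proof then gives these formulas with $\mu$ in
place of $\mu_\rho$ and without the term $\rho_0$.

\parn{5.2} Put $B=\int_0^\infty dv\ c^2v^2\,b(c^2v^2)<\infty$. The function
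$E\,b(E)$ is decreasing, so comparison of the sum with the integral gives
\begin{equation}\label{energy}
\sum_{s\ge1}E_s(\ell)\,b(E_s(\ell)-\mu)\le B\ell\ ,\qquad\mu\le0\ .
\end{equation}

\begin{corollary}
For every $\rho>0$,
\begin{equation}\label{decay}
|\tilde\rho(r)-\rho_0|\le4B\lambda^{-2}\,e^{-\lambda r}\ .
\end{equation}
In particular the ODLRO parameter $\lim_{r\to\infty}\tilde\rho(r)$ equals the
condensate density $\rho_0$. For $\rho<\rho_c$ one also has
$0\le\tilde\rho(r)\le e^{-\lambda r}\rho_{\rm free}(r)$, where
$\rho_{\rm free}$ is the two-point function of the gas without impurities at
chemical potential $\mu_\rho$.
\end{corollary}

\pf Let $u=\ell-r>0$ and $k=\pi s/\ell$, so that $k^2=2E_s(\ell)$. In (\ref{A})
we have $|\sin kz|\le kz$ and $|\sin k(z+r)|=|\sin k(u-z)|\le k(u-z)$. Thus
$|A_s|\le2E_s(\ell)u^3/(3\ell)$. By (\ref{energy}), the sum in (\ref{corr1}) is
at most $2Bu^3/3$ in absolute value. Integration gives (\ref{decay}).

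Let $\rho<\rho_c$, and expand $b(E-\mu_\rho)=\sum_{p\ge1}e^{-p\beta(E-\mu_\rho)}$.
The Dirichlet heat kernel lies between zero and the free heat kernel. Hence the
sum in (\ref{corr1}) lies between $0$ and $u\,\rho_{\rm free}(r)$. Finally,
$\lambda^2\int_0^\infty du\ u\,e^{-\lambda(r+u)}=e^{-\lambda r}$.
\qed

The last comparison is the counterpart of a bound in \cite{LPZ}, see also
\cite[Section 5.2]{LZ}.

\begin{remark}\label{wrong}\rm
Theorem 5.1 of \cite{LZ} states (\ref{corr2}) with
$e^{-\lambda r}\cos(\sqrt{2E}\,r)=q^t\cos\pi t$ in place of $G$. The sine term of
(\ref{A}) is omitted there, and the sum over $s>t$ is evaluated as if $t$ were an
integer. The resulting formula cannot hold. Indeed, for a normalized
eigenfunction $\psi\in H^1(\mathbb{R})$ of energy $E_s(\ell)$,
\[
1-A_s(\ell,r)=\tfrac12\|\psi(\cdot+r)-\psi\|^2
\le\tfrac12r^2\|\psi'\|^2=r^2E_s(\ell)\ .
\]
With (\ref{energy}) this gives $\rho-\tilde\rho(r)\le Br^2$. The formula of
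\cite{LZ} would give
$\rho-\tilde\rho(r)\ge(1-e^{-\lambda r})\min\{\rho,\rho_c\}$, which is
incompatible with this bound for small $r>0$.
\end{remark}

\section{Comments and discussion}

\textbf{6.1 The mode of convergence}

\smallskip\noindent
An almost sure limit depends on how the systems of different sizes are coupled.
Ours refers to (\ref{lengths}), which in case (A) is the natural coupling of
increasing samples. For one Poisson field seen through growing boxes we claim
only convergence in probability and in the mean, as in Remark \ref{inprob}.

Some such distinction is necessary. Suppose that a new independent sample of $n$
exponential lengths is drawn for each $n$, with $L$ their sum, and let $\ell'$ be
the second largest length. By lack of memory, $\ell_*-\ell'$ is exponential with
parameter $\lambda$. The second Borel-Cantelli lemma then gives
$\ell_*-\ell'\le1/n$ infinitely often. By the first, $L/n\to1/\lambda$ and
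eventually $\ell'\ge1$. So infinitely often the two lowest levels differ by at
most $2c^2/n$. If $N_{*,1}/L\to\rho_0>0$, then $E_*-\mu_L=O(1/n)$, and along this
subsequence the second level is macroscopically occupied too. Thus (\ref{main})
and (\ref{excited}) cannot both hold a.s. for independent samples when
$\rho>\rho_c$.

The Borel-Cantelli argument of \cite[Section 6.4]{LZ} produces a good spacing for
infinitely many samples. Lemma \ref{prob}(c) produces it for all but finitely
many increasing samples, because their two largest intervals change only rarely.

\parn{6.2 Relation to earlier proofs}

\smallskip\noindent
The idea that a spectral gap decides the type of BEC goes back to \cite{KL}. The
roles of the two largest lengths and of their exponentially distributed
difference are taken from \cite{LS,LZ}. The bound
$b(E-\mu)\le1/(\beta(E-E_*))$, and the observation that $E-E_*$ is comparable to
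$E$ away from the bottom of the spectrum, are both used in \cite{KPS}. The count
in Lemma \ref{prob}(c) is a computation of a kind that is standard in the theory
of records \cite[Chapter 4]{Re}.

The proof in \cite{KPS} splits the spectrum at an energy of order $(\ln L)^{-2}$
and again at a fixed small energy. It estimates the expected occupations by means
of the Lifshitz tail and a bound on the mean finite-volume density of states. It
also relies on the theory of generalized BEC, and it needs a further step to pass
from expectations to convergence in probability. The volume-independent majorant
(\ref{envelope}), which we have not seen elsewhere, replaces all of these steps.
It depends on the explicit spectrum (\ref{levels}), however, so it does not
replace the criterion of \cite{KPS} for the potentials treated in \cite{Pe,Sz}.

\end{document}
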